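# Exact Conditions for Social Learning under Ambiguous or Misperceived Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sequential social learning when agents do not know the signal distributions of their predecessors. For max-min agents with full Bayesian updating, we give an integral test that is necessary and sufficient for complete learning. It holds without any restriction on the shape of the tails, whereas the existing characterization requires power tails. A second test characterizes efficient learning. It settles the case of equal tail exponents left open by Arieli, Babichenko, Müller, Pourbabaee and Tamuz (2025) and proves their conjecture. We then show that conditional maximum likelihood updating removes the fragility of efficient learning: with finitely many possible signal distributions, learning is efficient however they are assigned to agents if and only if it is efficient for each distribution when commonly known. Finally, we determine when any cutoff strategies can guarantee complete learning.

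*Keywords*: social learning; ambiguous information; misspecification; herding; efficient learning

*JEL Codes*: C72, D81, D83

## 1 Introduction

In sequential social learning, each agent guesses a binary state after seeing a private signal and all earlier guesses. Learning is *complete* if only finitely many agents guess wrong, and *efficient* if the expected number of such agents is finite. Both properties are well understood when the signal distribution is commonly known. Learning is complete exactly when private beliefs are unbounded (Smith and Sørensen 2000). For symmetric signals, it is efficient exactly when $\int_0^1 dq/G(q)<\infty$, where $G$ is the distribution function of private beliefs (Rosenberg and Vieille 2019).

Less is known when agents are unsure or mistaken about the quality of others' signals. Chen (2026) shows that slight ambiguity can produce wrong herds, and he characterizes complete learning for distributions with power tails. Arieli et al. (2025, henceforth ABMPT) let the true distribution have a power tail with exponent $\alpha$ and the perceived one a power tail with exponent $\tilde\alpha$. They characterize efficient learning when $\tilde\alpha\ne\alpha$. For $\tilde\alpha=\alpha$, they conjecture that either outcome can occur, and they leave open which properties of the distributions decide it. We answer this question and extend Chen's characterization to arbitrary tails.

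An example shows the forces involved. There are two kinds of signals. Under the first, the chance of a private belief below a small number $q$ is of order $q^{1/3}$. Under the second, it is of order $q^{2/3}$. Either kind gives efficient learning when commonly known. Suppose that everyone has the second kind, but nobody can exclude that a given predecessor has the first.

An agent who sees a long run of identical guesses asks how surprising the run would be if it were wrong. Under full Bayesian updating (FB), she updates every interpretation separately. Her answer is then dominated by the first kind of signal, under which a wrong run would soon have been broken. Confidence in the run grows too quickly, and a wrong run can last forever.

Now let her score each state by the largest probability that the run can have in that state. This is the conditional maximum likelihood rule (CML) of Tang (2020). Her answer is dominated by the second kind of signal, which makes a wrong run most likely. We show that learning is then efficient, whichever agents have whichever kind.

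In Section 4, we prove four characterizations. Under FB, learning is complete if and only if the ratio of the true tail to the upper envelope of the perceived tails has a divergent integral (Theorem 1). If contrary signals have bounded overshoot, learning is efficient if and only if a double integral converges (Theorem 2). Under CML, learning is efficient for all assignments if and only if the lower envelope satisfies the Rosenberg–Vieille condition (Theorem 3). Theorem 4 identifies the sets of distributions for which some cutoff strategies guarantee complete learning.

Section 5 gives three applications. First, we solve the problem of ABMPT. For instance, if the ratio of the true tail to the perceived tail converges to $\rho$, learning is efficient when $\rho>\alpha$ and inefficient when $\rho<\alpha$. Second, for power tails, CML guarantees complete learning whenever any cutoff strategies do. Third, ambiguity can help FB agents, and we find exactly how far.

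**Related Literature.** The herding model is due to Banerjee (1992) and Bikhchandani, Hirshleifer and Welch (1992). Our FB model and its cutoff rule are those of Chen (2026). His characterization for power tails is in Section S1 of his supplemental appendix. Bohren and Hauser (2021) and Frick, Iijima and Ishii (2023) study social learning under other misspecifications. Brandl, Huang and Jain (2026) study interventions by a planner when the distribution is known.

We borrow the decomposition of play into runs from Rosenberg and Vieille (2019), Chen (2026) and ABMPT. Hann-Caruthers, Martynov and Tamuz (2018), Rosenberg and Vieille, and ABMPT approximate the public belief along a run by a differential equation. We instead compare sums with integrals using monotonicity, which lets us treat irregular tails. The strategies in Theorem 4 adapt a construction of Cover (1969) for testing with finite memory.

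Sections 2 and 3 set out the framework and the updating rules. Sections 4 and 5 present the results. Section 6 discusses the assumptions, and Section 7 concludes. Proofs are collected in the Appendix.

## 2 Framework

### 2.1 Preliminary

We identify a signal with its log-likelihood ratio. A *structure* is a pair $F=(F_0,F_1)$ of probability measures on $\mathbb R$ with $dF_1=e^z\,dF_0$. For $t\in[-\infty,\infty]$, let $D_1(t)=(-\infty,-t)$ and $D_0(t)=(t,\infty)$. These are the signals that speak against action $a$ with strength above $t$. Define
$$u_a^F(t)=F_{1-a}(D_a(t)),\qquad v_a^F(t)=F_a(D_a(t)).$$
Both functions are nonincreasing, and they vanish at the same points. For $t\ge0$,
$$u_a^F(t)<1,\qquad v_a^F(t)\le e^{-t}u_a^F(t),\qquad u_a^F(t)-v_a^F(t)\ge(1-e^{-1})\,u_a^F(t\vee1).\tag{1}$$
The last inequality holds because the difference equals $\int_{D_a(t)}(1-e^{-|z|})\,dF_{1-a}$.

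For a nonempty set $\mathcal T$ of structures, $\overline u_a^{\mathcal T}$ and $\underline u_a^{\mathcal T}$ denote the pointwise supremum and infimum of $u_a^F$ over $F\in\mathcal T$. We define $\overline v_a^{\mathcal T}$ and $\underline v_a^{\mathcal T}$ likewise. We omit the subscript $a$ when it is fixed. We write $f\asymp g$ if $f/g$ is bounded above and bounded away from zero.

A positive nonincreasing function $d$ is *tame* if $\liminf_{t\to\infty}d(t+\lambda d(t))/d(t)>0$ for every $\lambda>0$. Gaussian tails and tails of order $e^{-\alpha t}$ are tame.

### 2.2 Agents and Learning

The state $\theta\in\{0,1\}$ has a uniform prior. Agents $n=1,2,\dots$ choose $a_n\in\{0,1\}$ in turn. An agent receives 1 if $a_n=\theta$ and 0 otherwise. She sees all earlier actions and a signal $Z_n$ with law $F^n_\theta$. Signals are independent given $\theta$. An *assignment from* $\mathcal T$ is a sequence $(F^n)$ in $\mathcal T$.

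An agent *conforms* if $a_n=a_{n-1}$ and *dissents* otherwise. She conforms when indifferent. To treat the first agent like the others, let $a_0$ be a public fair coin toss.

A *cutoff profile* attaches a *lead* $t\in[-\infty,\infty]$ to each history. If the history ends with $a$, the next agent dissents exactly when her signal lies in $D_a(t)$. She therefore dissents with probability $u_a^{F^n}(t)$ if $a$ is wrong, and with probability $v_a^{F^n}(t)$ if $a$ is correct.

Let $W$ be the number of agents with $a_n\neq\theta$. Learning is *complete* if $W<\infty$ almost surely, and *efficient* if $\mathbb E W<\infty$. A *wrong herd* is the event that $a_n\ne\theta$ for all large $n$.

Each agent knows her own structure. About each predecessor she believes only that the structure lies in a nonempty set $\mathcal F$, with every combination possible. The set $\mathcal F$ and the updating rule are commonly known. Envelopes without a superscript refer to $\mathcal F$.

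**Definition 1.** $\mathcal T$ is *covered* by $\mathcal F$ if there is $\kappa$ such that $\overline u_a^{\mathcal T}(t)\le\kappa\,\overline u_a(t)$ for both $a$ and all $t\ge0$.

Every subset of $\mathcal F$ is covered. The case $\mathcal F=\{\tilde F\}$ and $\mathcal T=\{F\}$ is the misspecified Bayesian model of ABMPT.

## 3 Model

Both updating rules produce cutoff profiles with initial lead 0. At lead $t$, conformity changes the lead to $t+\Delta_a(t)$. Dissent starts a run of the other action, with lead $J_a(t)$.

### 3.1 Full Bayesian Updating

An FB agent applies Bayes' rule to every assignment from $\mathcal F$ that is consistent with the history. She chooses the pure action with the higher minimal expected payoff (Gilboa and Schmeidler 1989).

Let $\ell^-$ and $\ell^+$ be the infimum and supremum of the history's log-likelihood ratio in favor of the last action. Let $y$ be the log-likelihood ratio of her own signal in favor of that action. The worst-case log-odds of being right are $y+\ell^-$ if she conforms and $-y-\ell^+$ if she dissents. Hence the lead is $(\ell^-+\ell^+)/2$.

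For $t\ge0$, put
$$\delta_a^F(t)=\log\frac{1-v_a^F(t)}{1-u_a^F(t)},\qquad j_a^F(t)=\log\frac{u_a^F(t)}{v_a^F(t)}-t.$$
We call $j_a^F(t)$ the *overshoot*. It is defined when $u_a^F(t)>0$, and its extrema below range over such $F$. Both quantities are nonnegative by (1). Since predecessors' structures vary separately, $\ell^-$ and $\ell^+$ are sums of one-period extrema. Thus
$$\Delta_a=\tfrac12\Big(\sup_{F\in\mathcal F}\delta_a^F+\inf_{F\in\mathcal F}\delta_a^F\Big),\qquad J_a=\tfrac12\Big(\sup_{F\in\mathcal F}j_a^F+\inf_{F\in\mathcal F}j_a^F\Big).$$

**Assumption 1.** For each $a$ and each $t\ge0$, the overshoots $j_a^F(t)$, $F\in\mathcal F$, are bounded.

The assumption holds for every finite set, and Section 6.1 shows that learning requires it. We say that $\mathcal F$ has *bounded overshoot* if the bound can be chosen independently of $t$.

### 3.2 Conditional Maximum Likelihood Updating

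A CML agent replaces the likelihood of the history in each state by its supremum over assignments from $\mathcal F$. She then applies Bayes' formula and maximizes expected payoff. The suprema factor across predecessors, so
$$\Delta_a(t)=\log\frac{1-\underline v_a(t)}{1-\underline u_a(t)},\qquad J_a(t)=\log\frac{\overline u_a(t)}{\overline v_a(t)}-t.\tag{2}$$
Again both are nonnegative. When $\mathcal F$ is a singleton, FB and CML are both Bayes' rule.

The rules differ in the speed at which the lead grows. Define
$$d_a=\tfrac12(\overline u_a+\underline u_a)\ \text{ under FB},\qquad d_a=\underline u_a\ \text{ under CML}.$$

**Proposition 1.** *Under CML, and under FB with Assumption 1, there are $c>0$ and a positive integer $C$ such that, for both $a$,*
$$c\,d_a(t\vee1)\le\Delta_a(t)\le C\quad(t\ge0),\qquad \Delta_a(t)\le C\,d_a(t)\quad(t\ge1).$$

## 4 Characterization

### 4.1 Complete Learning under FB

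**Theorem 1.** *Let agents use FB, and let Assumption 1 hold.*

*(a) Suppose that $\mathcal T$ is covered by $\mathcal F$. Learning is complete for every assignment from $\mathcal T$ if and only if, with $0/0=0$,*
$$\int_1^\infty\frac{\underline u_a^{\mathcal T}(t)}{\overline u_a(t)}\,dt=\infty\quad\text{for }a=0,1.\tag{3}$$

*(b) Suppose instead that $\mathcal T$ is arbitrary and that $\overline u_0,\overline u_1$ are tame. Learning is complete for every assignment from $\mathcal T$ if and only if (3) holds and $\int_1^\infty\overline v_a^{\mathcal T}/\overline u_a\,dt<\infty$ for $a=0,1$.*

Part (a) allows atoms, asymmetry, irregular tails and infinite sets. It shows that the amount of ambiguity a society tolerates does not depend on the shape of the true tail.

**Example 1.** Let all agents have an unbounded structure $F\in\mathcal F$, and suppose that $\overline u_a(t)\asymp t^\beta u_a^F(t)$ on $[1,\infty)$ for both $a$. Then learning is complete if and only if $\beta\le1$. Tail exponents cannot distinguish these cases.

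### 4.2 Efficient Learning under FB

**Theorem 2.** *Let agents use FB, and let all of them have the same structure $F$, with $\{F\}$ covered by $\mathcal F$. Suppose that $\mathcal F$ has bounded overshoot and that $\overline u_0,\overline u_1$ are positive. With $d_a=(\overline u_a+\underline u_a)/2$, learning is efficient if and only if*
$$I_a:=\int_1^\infty\frac1{d_a(t)}\exp\Big(-\int_1^t\frac{u_a^F(s)}{d_a(s)}\,ds\Big)\,dt<\infty\quad\text{for }a=0,1.$$

We sketch the argument. While the lead crosses a short interval $[t,t+dt]$, about $dt/d_a(t)$ agents act. Each ends a wrong run with probability $u_a^F(t)$. So the exponential approximates the probability that the run reaches lead $t$, and $I_a$ approximates its expected length.

The main step is to show that the error in the exponent stays bounded, since even a small relative error could change whether $I_a$ converges. The discretization errors are bounded by increments of the monotone functions $u_a^F$ and $d_a$, and therefore telescope.

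### 4.3 Learning under CML

**Theorem 3.** *Let agents use CML.*

*(a) Learning is efficient for every assignment from $\mathcal F$ if and only if, with $1/0=\infty$,*
$$\int_1^\infty\frac{e^{-t}}{\underline u_a(t)}\,dt<\infty\quad\text{for }a=0,1.\tag{4}$$
*In that case $\mathbb EW$ is bounded uniformly over assignments.*

*(b) Suppose that $\underline u_0,\underline u_1$ are positive. A wrong herd has probability zero under every assignment from $\mathcal F$. Learning is complete for every such assignment if $\int_1^\infty\overline v_a/\underline u_a\,dt<\infty$ for both $a$. This condition is also necessary when $\underline u_0,\underline u_1$ are tame.*

Part (a) places no restriction on $\mathcal F$. For a singleton, (4) is the Rosenberg–Vieille condition written in log-odds. For a finite set, $1/\underline u_a\le\sum_F1/u_a^F$. Hence CML is efficient for every assignment exactly when each member of $\mathcal F$ gives efficient learning under common knowledge.

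The proof uses both formulas in (2). The first makes the survival probability of a wrong run at most $e^{-(\text{growth of the lead})}$. The second makes the probability of a mistaken dissent cancel against the confidence that the dissent creates.

### 4.4 The Limits of Cutoff Strategies

**Theorem 4.** *Some cutoff profile gives complete learning for every assignment from $\mathcal F$ if and only if, for each $a$, there is no $\eta>0$ such that*
$$\overline v_a(t)\ge\eta\,\underline u_a(t)\quad\text{for all }t\in\mathbb R.\tag{5}$$
*In that case $\underline u_0$ and $\underline u_1$ are positive.*

The theorem does not require the profile to come from an updating rule. When (5) holds, any dissent frequent enough to break all wrong herds will, for some assignment, also break all correct ones.

## 5 Application

### 5.1 Condescension with Equal Exponents

ABMPT consider a true structure $F$ and a single perceived structure $\tilde F$. Both are atomless and symmetric, meaning that $F_1(A)=F_0(-A)$. Let $G$ and $\tilde G$ be the distribution functions of the private belief $e^Z/(1+e^Z)$ when the states are equally likely. ABMPT assume that $G(q)\asymp q^\alpha$ and $\tilde G(q)\asymp q^{\tilde\alpha}$ near zero, with $\alpha,\tilde\alpha>0$.

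Their Theorem 1 states that, for $\tilde\alpha\ne\alpha$, learning is efficient if and only if $0<\tilde\alpha-\alpha<1$. The next result completes the classification.

**Proposition 2.** *In this model, let $\tilde\alpha=\alpha$. For every interior prior, learning is efficient if and only if*
$$\int_0^{1/2}\exp\bigg(-\int_q^{1/2}\Big(\frac{G(x)}{\tilde G(x)}-\alpha\Big)\frac{dx}{x}\bigg)\frac{dq}{q}<\infty.\tag{6}$$

**Example 2.** If $G(q)/\tilde G(q)\to\rho$ as $q\to0$, then (6) holds for $\rho>\alpha$ and fails for $\rho<\alpha$. If
$$\frac{G(q)}{\tilde G(q)}=\alpha+\frac{\beta}{\log(1/q)}+O\big(\log^{-2}(1/q)\big),$$
then (6) holds if and only if $\beta>1$.

Every continuous distribution function on $[0,1]$ with $G(q)+G(1-q)=1$ comes from a symmetric structure: take the conditional belief distributions $2q\,dG$ and $2(1-q)\,dG$. So all these cases occur for every $\alpha>0$, which proves the conjecture of ABMPT.

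### 5.2 Ambiguous Tails

Let $\mathcal F$ be finite, with $u_a^F(t)\asymp e^{-\alpha_Ft}$ on $[0,\infty)$ for both $a$ and some $\alpha_F>0$. Let $\alpha_-$ and $\alpha_+$ be the smallest and largest exponents. By Appendix B,
$$\overline u\asymp e^{-\alpha_-t},\qquad\underline u\asymp e^{-\alpha_+t},\qquad\overline v\asymp e^{-(\alpha_-+1)t}.$$
Theorems 1, 3 and 4 give the following table.

**Table 1**

| Property, for every assignment from $\mathcal F$ | Holds if and only if |
|---|---|
| Complete learning under FB | $\alpha_+=\alpha_-$ |
| Complete learning under CML | $\alpha_+<\alpha_-+1$ |
| Complete learning under some cutoff profile | $\alpha_+<\alpha_-+1$ |
| Efficient learning under CML | $\alpha_+<1$ |

**Example 3.** Let signals be Gaussian with ambiguous precision: $F_\theta=N((2\theta-1)\sigma^2/2,\sigma^2)$ with $\sigma\in[\sigma_1,\sigma_2]$ and $0<\sigma_1<\sigma_2$. Then
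$$u^\sigma(t)=\Phi(\sigma/2-t/\sigma),\qquad v^\sigma(t)=\Phi(-\sigma/2-t/\sigma).$$
Assumption 1 holds by compactness. By Theorem 1, FB agents with a common $\sigma$ learn completely if and only if $\sigma=\sigma_2$. Moreover, $v^{\sigma_2}/u^{\sigma_1}$ is positive and continuous, and it tends to 1 at $-\infty$ and to $\infty$ at $+\infty$. So (5) holds, and no cutoff profile guarantees complete learning.

### 5.3 Gains from Ambiguity

**Proposition 3.** *Let all agents use FB and have an unbounded structure $F$ with bounded overshoot. Some set $\mathcal F\ni F$ with bounded overshoot makes learning efficient if and only if*
$$\int_1^\infty\frac{e^{-2t}}{u_a^F(t)}\,dt<\infty\quad\text{for }a=0,1.$$
*It then suffices to let $\mathcal F$ consist of $F$ and the uninformative structure.*

With power tails, suspecting that predecessors may be uninformed extends the efficient range from $\alpha<1$ to $\alpha<2$.

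## 6 Discussion

### 6.1 The Role of the Assumptions

Suppose that Assumption 1 fails and that all agents have an unbounded structure in $\mathcal F$. Appendix B shows that a finite history can make the lead infinite, so a wrong herd has positive probability. Assumption 1 therefore excludes only cases in which learning fails.

The other restrictions limit our results. We do not characterize FB efficiency for unbounded overshoot or for general uncovered structures. Theorem 1(b) and the converse in Theorem 3(b) use tameness. Theorem 4 concerns cutoffs that depend on the history but not on the agent's own structure.

### 6.2 Comparison with Averaging

Let $\mathcal F$ be finite. Suppose that Bayesian agents believe each predecessor's structure to be an independent draw from a full-support prior on $\mathcal F$. They then perceive a single mixture structure, whose tail is within a constant factor of $\overline u$. This mixture covers $\mathcal F$, so Theorem 1(a) gives the same condition (3). Thus the fragility of complete learning comes from giving weight to the heaviest tail, and it does not require ambiguity aversion.

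## 7 Conclusion

We have characterized complete and efficient social learning in terms of the envelopes of perceived tails. The upper envelope governs complete learning under FB, and the lower envelope governs efficient learning under CML. The efficiency test for FB also closes the remaining case in the model of ABMPT. Extensions to more states and to general observation networks remain open.

## 8 Appendix

### 8.1 Appendix A: Proofs of Propositions and Theorems

**Proof of Proposition 1.** For $0\le v\le u<1$,
$$u-v\le\log\frac{1-v}{1-u}\le\frac u{1-u}.\tag{7}$$

Under CML, $\underline u-\underline v\ge\inf_F(u^F-v^F)$. So (1) and (7) give
$$(1-e^{-1})\,\underline u(t\vee1)\le\Delta(t)\le\underline u(t)/(1-\underline u(0)).$$

Under FB, (1) and (7) give $\Delta(t)\ge\frac12(1-e^{-1})\,\overline u(t\vee1)$. By Assumption 1, there is $K\ge1$ with $u_b^F(0)\le Kv_b^F(0)$ for both $b$ and all $F\in\mathcal F$. The conforming signals consist of $D_{1-a}(0)$, whose $F_a$-mass is at most $K$ times its $F_{1-a}$-mass, and of signals where $dF_a/dF_{1-a}\le1$. Hence $\delta_a^F\le\log K$. For $t\ge1$, it follows that
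$$1-u^F(t)\ge(1-v^F(t))/K\ge1/(2K).\tag{8}$$
By (7), $\Delta(t)\le2K\overline u(t)\le4Kd(t)$. ∎

An *orbit* is a sequence $t_{k+1}=t_k+\Delta_a(t_k)$ with $t_0\in[0,\infty)$. A *run* is a maximal block of equal actions. The next lemma applies to both rules.

**Lemma 1.** *Suppose that $d$ is positive, and let $h:[0,\infty)\to[0,1]$ be nonincreasing. Every orbit tends to infinity, and the following hold.*

*(a) $\sum_kh(t_k)\le C_1(1+\int_1^\infty h/d)$, with $C_1$ independent of $h$ and the orbit.*

*(b) If $h\le\kappa d$ and $t_0\ge1$, then for every $k$,*
$$\bigg|\int_{t_0}^{t_k}\frac hd-\sum_{j<k}h(t_j)\frac{\Delta(t_j)}{d(t_j)}\bigg|\le C(1+\kappa).$$

*(c) If $\sum_kh(t_k)<\infty$ for some orbit, then $\int_1^\infty h/d<\infty$, provided that one of the following holds: (i) $h/d$ is bounded; (ii) $h(t+1)\ge\eta h(t)$ for some $\eta>0$ and all $t$; (iii) $d$ is tame.*

*Proof.* Below any level $T\ge1$, each step is at least $c\,d(T)$. So the orbit diverges, and at most $1+1/(c\,d(1))$ of its points lie below 1. Write $h_j=h(t_j)$ and $d_j=d(t_j)$.

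(a) If $t_j\ge1$, then
$$\int_{t_j}^{t_{j+1}}h/d\ge h_{j+1}\Delta(t_j)/d_j\ge c\,h_{j+1}.$$
Sum over $j$, and bound the remaining terms by 1.

(b) For $s\in[t_j,t_{j+1}]$,
$$\frac{h(s)}{d(s)}-\frac{h_j}{d_j}=\frac{h(s)-h_j}{d_j}+\frac{h(s)}{d(s)}\cdot\frac{d_j-d(s)}{d_j}.$$
The interval has length at most $Cd_j$. So the error on it is at most $C[(h_j-h_{j+1})+\kappa(d_j-d_{j+1})]$. These bounds telescope.

(c) Discard finitely many points so that $t_0\ge1$. Case (i) follows from (b). In case (iii), $d_j/d_{j+1}$ is bounded, and $\int_{t_j}^{t_{j+1}}h/d\le Ch_jd_j/d_{j+1}$.

In case (ii), take an integer $n>t_0$. The first orbit point at or above $n$ lies below $n+C$, and all later steps are at most $Cd(n)$. So $[n,n+C+1]$ contains at least $1/(Cd(n))$ orbit points. Each point lies in at most $C+2$ such intervals. Therefore
$$\sum_{n>t_0}\frac{h(n+C+1)}{d(n)}\le C(C+2)\sum_kh_k<\infty.$$
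Finally, $\int_{n-1}^nh/d\le h(n-1)/d(n)\le\eta^{-(C+2)}h(n+C+1)/d(n)$. ∎

Given a history and a state, the next $k$ agents all conform with probability $\prod_{j<k}(1-w_j)$, where the $w_j$ are their dissent probabilities. If every $w_j<1$, the run lasts forever with positive probability exactly when $\sum_jw_j<\infty$.

**Lemma 2.** *Suppose that, for both $a$, $d_a$ is positive, $\underline u_a^{\mathcal T}(0)>0$ and $\int_1^\infty\overline v_a^{\mathcal T}/d_a<\infty$. Then there is $p>0$ such that, under every assignment from $\mathcal T$, the expected number of correct runs is at most $1/p$. If also $\sum_k\underline u_a^{\mathcal T}(t_k)=\infty$ for both $a$ and every orbit, learning is complete.*

*Proof.* Let $\gamma=\min_a\underline u_a^{\mathcal T}(0)$. In a correct run of $a$, each dissent probability satisfies $w_j\le v_a^F(0)\le1-u_{1-a}^F(0)\le1-\gamma$, where $F$ is that agent's structure. Hence $1-w_j\ge e^{-w_j/\gamma}$.

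By Lemma 1(a), $\sum_jw_j$ is bounded uniformly. So each correct run, given the history at its start, lasts forever with probability at least some $p>0$. The number of correct runs is thus dominated by a geometric variable. Under the last hypothesis, every wrong run ends almost surely, so $W<\infty$ almost surely. ∎

For the converses, fix any cutoff profile. Call a history $x$ ending in $a$ *open* if, for every $k\ge0$, the history obtained by appending $k$ copies of $a$ has positive probability under some assignment from $\mathcal T$. Let $t_k(x)$ be the lead at that history. Under FB and CML, the history $a_0=a$ is open.

**Lemma 3.** *Fix $a$. Learning fails to be complete for some assignment from $\mathcal T$ if either*

*(a) $\sum_k\underline u_a^{\mathcal T}(t_k(x))<\infty$ for some open $x$ ending in $a$, or*

*(b) $\sum_k\overline v_a^{\mathcal T}(t_k(x))=\infty$ for every open $x$ ending in $a$.*

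*Proof.* (a) Choose the first structures so that $x$ has positive probability. It then has positive probability in both states. Openness gives $\underline u^{\mathcal T}(t_k(x))<1$. Give the agent who faces $t_k(x)$ a structure $F$ with
$$u^F(t_k(x))<1\quad\text{and}\quad u^F(t_k(x))\le\underline u^{\mathcal T}(t_k(x))+2^{-k}.$$
A wrong herd then has positive probability in state $1-a$.

(b) List the open histories ending in $a$ so that each appears infinitely often. We build the assignment in finite blocks. When $x$ comes up, first extend the assignment arbitrarily past the end of $x$, if needed. Then give each successive agent a structure attaining at least half of $\overline v^{\mathcal T}$ at the lead she faces on the path $(x,a,a,\dots)$. End the block when these dissent probabilities sum to at least 1.

Under the resulting assignment, each path $(x,a,a,\dots)$ with $x$ open has probability zero in state $a$. The same is true when $x$ is not open. There are countably many histories, so in state $a$ the actions almost surely fail to converge to $a$. ∎

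**Proof of Theorem 1.** We have $\overline u/2\le d\le\overline u$. So we may replace $\overline u$ by $d$ in the integrals, and $d$ is tame whenever $\overline u$ is.

*(Sufficiency.)* Condition (3) makes $\underline u^{\mathcal T}$ positive. In part (a), covering then makes $d$ positive and gives $\overline v^{\mathcal T}\le2\kappa e^{-t}d$. Thus $\int_1^\infty\overline v^{\mathcal T}/d<\infty$ in both parts. Lemma 1(c) gives $\sum_k\underline u^{\mathcal T}(t_k)=\infty$ for every orbit, by case (i) in part (a) and case (iii) in part (b). Lemma 2 applies.

*(Necessity.)* Suppose that (3) fails for $a$, and take the orbit from 0. If $d$ is positive, Lemma 1(a) gives $\sum_k\underline u^{\mathcal T}(t_k)<\infty$, and Lemma 3(a) applies.

Otherwise we are in part (a), and $\overline u(T)=0$ for some $T\ge0$. By covering, it suffices to show that $\sum_k\overline u(t_k)<\infty$. This is immediate if $\overline u(0)=0$. If $\overline u(0)>0$, then $t_1>0$, and (1) and (7) give
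$$t_{k+1}-t_k\ge\tfrac12(1-e^{-t_1})\,\overline u(t_k)\quad(k\ge1).$$
The orbit never exceeds $T+C$, so the sum is finite.

Finally, suppose that the additional integral in part (b) diverges. Lemma 1(c)(iii) gives $\sum_k\overline v^{\mathcal T}(t_k)=\infty$ for every orbit, and Lemma 3(b) applies. ∎

**Proof of Theorem 2.** Fix $a$ and write $u=u_a^F$. Covering gives $u\le2\kappa d$. Let $H(t)=\int_1^tu/d$ for $t\ge1$, and let $H=0$ on $[0,1]$. Implicit constants below do not depend on the orbit or the step.

*Step 1: the perceived tails decay exponentially.* Choose $L>1$ such that $\log L$ bounds all overshoots. For $F'\in\mathcal F$, $t\ge0$ and $M>0$, splitting $D_a(t)$ at $t+M$ gives
$$L^{-1}u^{F'}(t)\le e^tv^{F'}(t)\le u^{F'}(t)-(1-e^{-M})\,u^{F'}(t+M).$$
Take $M>\log L$. Then $\overline u(t+M)\le r\,\overline u(t)$ with $r=(1-L^{-1})/(1-e^{-M})<1$. Hence $\overline u(t)=O(e^{-\beta t})$ for some $\beta\in(0,1]$.

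*Step 2: the speed of the lead.* For $t\ge1$ and $F'\in\mathcal F$, (1), (7) and (8) give
$$(1-e^{-t})\,u^{F'}(t)\le\delta^{F'}(t)\le(1+2K\overline u(t))\,u^{F'}(t).$$
Taking suprema and infima yields $\Delta(t)/d(t)=1+O(e^{-\beta t})$.

*Step 3: the survival of a wrong run.* Let $S_k=\prod_{j<k}(1-u(t_j))$, and first suppose that $t_0\ge1$. Since $u\le u(0)<1$ and $u(t)=O(e^{-\beta t})$, Step 2 gives
$$-\log(1-u(t_j))=u(t_j)\frac{\Delta(t_j)}{d(t_j)}+O\big(u(t_j)e^{-\beta t_j}\big).$$
The error terms have a uniformly bounded sum, by Lemma 1(a) with $h(t)=u(t)e^{-\beta t}$. Lemma 1(b) now gives
$$S_k\asymp e^{H(t_0)-H(t_k)}.\tag{9}$$
This also holds for $t_0<1$. Only boundedly many points lie below 1, each contributes a factor of at least $1-u(0)$, and the first point at or above 1 is at most $1+C$.

*Step 4: conclusion.* A wrong run that starts with lead $t_0$ has expected length $\sum_{k\ge0}S_k$. The function $h=e^{-H}$ satisfies $h(t+1)\ge e^{-2\kappa}h(t)$. If $I_a=\infty$, then (9) and Lemma 1(c)(ii) show that this expected length is infinite for every $t_0$. A wrong run of $a$ starts with positive probability, so $\mathbb EW=\infty$.

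Now let $I_0,I_1<\infty$. Since $d\le1$, we have $H(t)\to\infty$, so $u$ is positive. Also $v_a^F\le2\kappa e^{-t}d$. By Lemma 2, the expected number of correct runs is finite, and hence so is that of wrong runs. Every run after the first starts with a lead of at most $\log L$. By (9) and Lemma 1(a), the conditional expected lengths of wrong runs are uniformly bounded. Thus $\mathbb EW<\infty$. ∎

We prove Theorem 4 next, because the proof of Theorem 3 uses it.

**Proof of Theorem 4.** *(Necessity.)* Suppose that (5) holds for some $a$. We may take $\eta\le1$, so that it also holds at $t=\pm\infty$. For any cutoff profile, if condition (a) of Lemma 3 fails with $\mathcal T=\mathcal F$, then (5) implies condition (b). So learning fails for some assignment.

*(Sufficiency.)* For each $a$ and each $j\ge1$, choose $s_j$ with $\overline v_a(s_j)<2^{-j-2}\underline u_a(s_j)$. List $s_1,s_2,\dots$ in order, repeating $s_j$ exactly $\lceil1/\underline u_a(s_j)\rceil$ times. Use this list as the sequence of leads in every run of $a$.

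Along the list, the values of $\underline u_a$ have infinite sum, while those of $\overline v_a$ sum to at most $\sum_j2^{-j-1}=1/2$. So every wrong run ends, and every correct run lasts forever with conditional probability at least $1/2$. Learning is complete.

For the last claim, suppose that $\underline u(T)=0$. For $t<T$ and every $F$, we have $v^F(t)\ge e^{-T}(u^F(t)-u^F(T))$. Taking structures with $u^F(T)\to0$ gives $\overline v(t)\ge e^{-T}\underline u(t)$. This inequality is trivial for $t\ge T$, so (5) holds. ∎

**Proof of Theorem 3.** By (2), every orbit satisfies
$$\prod_{j<k}(1-\underline u(t_j))=e^{-(t_k-t_0)}\prod_{j<k}(1-\underline v(t_j)).\tag{10}$$
The left side bounds the probability that a wrong run survives $k$ more agents, under any assignment from $\mathcal F$.

*Part (b).* Orbits diverge, so (10) tends to zero. This rules out wrong herds and gives $\sum_k\underline u(t_k)=\infty$. Sufficiency follows from Lemma 2. Necessity under tameness follows from Lemma 1(c)(iii) and Lemma 3(b).

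*Part (a), sufficiency.* Assume (4). By Lemma 1(a), there is $M$ such that $\sum_ke^{-t_k}\le M$ for every orbit of either action. By (10), a wrong run that starts with lead $s$ has expected length at most $Me^s$.

Consider a correct run with orbit $(t_k)$. It ends at step $k$ with probability at most $\overline v(t_k)$, and the next run then starts with lead $J(t_k)$. By (2), the expected length of that next run, counted as zero if there is none, is at most
$$\sum_k\overline v(t_k)\,Me^{J(t_k)}=M\sum_ke^{-t_k}\,\overline u(t_k)\le M^2.$$
Since $\overline v\le e^{-t}$, condition (4) lets us apply Lemma 2. Every wrong run is either the initial run or follows a correct one. Hence $\mathbb EW\le M+M^2/p$.

*Part (a), necessity.* Suppose that learning is efficient for every assignment. It is then complete, so $\underline u$ is positive by Theorem 4. Fix $a$ and take the orbit from 0. Choose $F^{k+1}\in\mathcal F$ with
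$$1-u^{F^{k+1}}(t_k)\ge(1-2^{-k-2})(1-\underline u(t_k)).$$
Since $\underline v\le e^{-t}\underline u$, Lemma 1(a) gives $\sum_k\underline v(t_k)<\infty$. Hence $P=\prod_k(1-\underline v(t_k))>0$.

Condition on $a_0=a$ and $\theta=1-a$. By (10), the first $k$ agents are all wrong with probability at least $Pe^{-t_k}/2$. Efficiency forces $\sum_ke^{-t_k}<\infty$, and Lemma 1(c)(ii) gives (4). ∎

**Proof of Proposition 2.** Write $u$ and $\tilde u$ for the true and perceived tails, and put $q=1/(1+e^t)$. By (1),
$$2G(q)=u(t)+v(t)=u(t)(1+O(e^{-t})),$$
and similarly for $\tilde G$. Thus $u\asymp\tilde u\asymp e^{-\alpha t}$. So $\{F\}$ is covered by $\{\tilde F\}$, which has bounded overshoot by Appendix B. Theorem 2 applies with $d=\tilde u$.

We have $u/\tilde u=G/\tilde G+O(q)$, where $G/\tilde G$ is bounded, and $|dt|=(1+O(q))\,dq/q$. Hence
$$\int_1^t\frac u{\tilde u}=\int_q^{1/2}\frac{G(x)}{\tilde G(x)}\frac{dx}x+O(1),\qquad\frac1{\tilde u(t)}\asymp\exp\Big(\alpha\int_q^{1/2}\frac{dx}x\Big).$$
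So $I_a<\infty$ is equivalent to (6).

For a nonuniform prior, let $a_0$ be the favored action and let the initial lead be its prior log-odds. Signals are unbounded, so runs of both actions still start with positive probability. Step 4 of the proof of Theorem 2 applies to any finite initial lead. ∎

**Proof of Proposition 3.** Write $u=u_a^F$. If $\mathcal F$ consists of $F$ and the uninformative structure, then $d=u/2$. So $I_a=\int_1^\infty2e^{-2(t-1)}/u(t)\,dt$, and Theorem 2 gives sufficiency.

Conversely, let learning be efficient for some $\mathcal F\ni F$ with bounded overshoot. Then $u/d\le2$, and $H(t)=\int_1^tu/d$ tends to infinity. Let $T\ge1$ be a random variable with $\Pr(T>t)=e^{-H(t)}$. Its density is $(u/d)e^{-H}$, so $I_a=\mathbb E[1/u(T)]$. Since $\Pr(T>t)\ge e^{-2(t-1)}$ and $1/u$ is nondecreasing,
$$\int_1^\infty\frac{2e^{-2(t-1)}}{u(t)}\,dt\le I_a<\infty.\qquad∎$$

### 8.2 Appendix B: Other Proofs

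**Power tails.** Suppose that $u^F(t)\asymp e^{-\alpha t}$ on $[0,\infty)$, with $\alpha>0$. Choose $M$ such that $u^F(t+M)\le u^F(t)/2$ for all $t\ge0$. Then
$$v^F(t)\ge e^{-t-M}\big(u^F(t)-u^F(t+M)\big)\ge\tfrac12e^{-M}e^{-t}u^F(t).$$
Together with (1), this shows that $v^F(t)\asymp e^{-(\alpha+1)t}$ and that the overshoot is bounded.

**Failure of Assumption 1.** Suppose that $\sup_Fj_a^F(T)=\infty$. For $t\ge T$, splitting $D_a(T)$ at $t$ gives
$$u^F(T)/v^F(T)\le\max\{e^t,\ u^F(t)/v^F(t)\},$$
where the second term is omitted if $u^F(t)=0$. So $\sup_Fj_a^F(t)=\infty$ for all $t\ge T$.

Let all agents have an unbounded structure in $\mathcal F$, and let $a_0=a$. The lower bound in Proposition 1 does not use Assumption 1. Hence finitely many conforming actions make the lead either infinite or larger than $T$. In the second case, a dissent has positive probability and makes the new lead infinite.

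At an infinite lead, conforming has a positive worst-case payoff and dissenting has worst-case payoff zero. All later agents therefore conform. The finite history has positive probability in both states, so a wrong herd has positive probability.
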